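\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\F{{\bf F}}
\def\Lm{\Lambda}
\def\hi{\hat{\imath}}
\def\rk{\operatorname{rank}}
\def\im{\operatorname{im}}
\def\hb{\hfill$\square$\medskip}
\title{The second closed geodesic for degenerate Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $c$ be a prime closed geodesic on a Finsler $n$-sphere, and let $N$ be the least even integer divisible by the orders of all roots of unity among its Floquet multipliers. We prove that a second prime closed geodesic exists unless at least $(n-1)/2$ of the iterates $c,\ldots,c^N$ have nullity two or more. A corresponding theorem holds on every compact simply connected manifold. No non-degeneracy, curvature or reversibility is assumed. The remaining, highly resonant case is not settled here.}
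\end{abstract}

\section{Introduction and the main result}

We begin with the objects of this paper.

{\bf Definition 1.1.} {\it A Finsler metric on a manifold $M$ is a continuous function $F:TM\to[0,\infty)$ which is smooth off the zero section and positively homogeneous of degree one, and such that the fibrewise Hessian of $F^2$ is positive definite at every non-zero vector.}

The iterates of a closed geodesic $c:S^1=\R/\Z\to M$ are $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not a proper iterate. Closed geodesics that differ by a shift of the parameter are identified. The eigenvalues of the linearized Poincar\'e map $P_c$ are the {\it multipliers} of $c$. We write $i(c^m)$ for the Morse index, $\nu(c^m)=\dim\ker(P_c^m-I)$ for the nullity, and $\hi(c)=\lim i(c^m)/m$ for the mean index. The metric is {\it bumpy} if all nullities vanish.

In \cite{Kat} of 1973, A. Katok found Finsler metrics on $S^n$ with finitely many prime closed geodesics. Their number is $2[\frac{n+1}{2}]$, which Anosov conjectured to be the minimum. For arbitrary metrics even the lower bound two is difficult. V. Bangert and Y. Long proved it for $S^2$ in \cite{BaL}. For bumpy metrics it was proved on spheres by H. Duan and Y. Long in \cite{DuL1} of 2007, and independently by H.-B. Rademacher in \cite{Rad4}. It was then extended to bumpy metrics on all compact simply connected manifolds in \cite{DLW}, and on all compact manifolds in \cite{Wan1}.

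For degenerate metrics, the closest earlier results are in \cite{LoD} of 2009 and \cite{DuL2} of 2010. These papers treat simply connected manifolds of dimension three and four. In any dimension they exclude a sole prime closed geodesic which is either rational, meaning that the normal form of $P_c$ has no irrational rotation, or non-degenerate together with all its iterates. The preprint \cite{DuL3} of 2010 announced two closed geodesics in general. We know of no published version of it, and the later papers \cite{DLW}, \cite{Wan1} and \cite{DLiW} assume bumpiness. We use no result of \cite{LoD}, \cite{DuL2} or \cite{DuL3}. The 2026 proofs of infinitely many closed geodesics on Riemannian spheres and projective spaces, in \cite{OAI} and \cite{CDZ}, depend on reversing loops, which is not available here.

Let $M$ be compact and simply connected, of dimension $n\ge2$. By \cite{GrM} and \cite{VPS}, whose arguments apply to Finsler metrics, there are infinitely many prime closed geodesics unless
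\begin{equation}\label{coh}
H^*(M;\Q)\cong\Q[x]/(x^{r+1}),\qquad \deg x=d,\quad n=dr .
\end{equation}
Here $r=1$ if $d$ is odd. For such $M$ put
\[
D=D(M)=\begin{cases} n-1,& d\text{ odd},\\ n+d-2,& d\text{ even and } d\ge4,\\ 2,& d=2.\end{cases}
\]
Thus $D=n-1$ for odd spheres and $D=2(n-1)$ for even spheres. Let $N(c)$ be the least even positive integer $N$ such that $\omega^N=1$ for every multiplier $\omega$ of $c$ which is a root of unity. Our main result is the following.

{\bf Theorem 1.2.} {\it Suppose that a compact simply connected Finsler manifold $(M,F)$ of dimension $n\ge2$ has exactly one prime closed geodesic $c$, and let $N=N(c)$. Then $N\hi(c)$ is a positive multiple of $D(M)$, and}
\begin{equation}\label{main}
\#\{1\le m\le N\mid \nu(c^m)\ge2\}\ \ge\ \frac{N\hi(c)}{2}\ \ge\ \frac{D(M)}{2}.
\end{equation}

For a bumpy metric the left side is zero. So Theorem 1.2 contains the theorems of \cite{DuL1}, \cite{Rad4} and \cite{DLW}. It also applies to geodesics which are at once degenerate and irrational.

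{\bf Corollary 1.3.} {\it Let $M$ be as in \eqref{coh}. A Finsler metric on $M$ has at least two prime closed geodesics if one of its prime closed geodesics $c$ satisfies (i) or (ii):

(i) $\nu(c^m)\le1$ for all $m$;

(ii) $N(c)<D(M)/2$.

\noindent If $D(M)\ge6$, for instance on rational homology spheres with $n=4$ or $n\ge6$, each of the following conditions suffices as well:

(iii) no multiplier of $c$ is a root of unity other than $\pm1$;

(iv) the multipliers of $c$ which are roots of unity all have the same order;

(v) $\nu(c^m)\le2$ for all $m$.}

In (ii)--(iv) the nullities may be as large as $2n-2$, and there is never a condition on the other multipliers. Our theorem falls short of giving two closed geodesics for every Finsler metric: we cannot exclude a sole closed geodesic satisfying \eqref{main}. Remark 6.5 says where the argument stops.

The main step is Theorem 5.2. It replaces the mean index identity of \cite{Rad1} and \cite{DuL1}, which is an average over all degrees, by an exact relation in each single degree. We derive it from a Smith inequality. The use of such an inequality to make a bounded quantity constant on long action intervals comes from \c{C}ineli, Ginzburg and G\"urel \cite{CGG1} (see also \cite{CGG2}), following Shelukhin \cite{She}. In \cite{OAI} and \cite{CDZ}, transient classes of the loop space are controlled by comparing a level with its double, using reversal and coefficients mod $2$. Here we use only rotation and a large prime, and we count transient classes of only one parity. The perturbation of irrational angles in Lemma 6.2 follows an idea used for bumpy space forms in \cite{LLX} and \cite{DLiW}.

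In this paper $[a]$ and $\{a\}$ are the integer and fractional parts of $a$. A degree $j$ is called {\it principal} if $j\equiv n-1 \pmod 2$. Equivariant homology is that of the Borel construction, and $\eta$ generates $H^2(BS^1)$.

\section{Critical modules of iterations of closed geodesics}

From now on $M$ is as in \eqref{coh}, and we assume:

{\bf (F) There is exactly one prime closed geodesic $c$, and it has length $1$.}

\noindent Write $N=N(c)$ and $\hi=\hi(c)$. Let $\Lm$ be the space of $H^1$-loops in $M$, with the rotation action of $S^1$, and let $\ell(\gamma)^2=\int_0^1F(\dot\gamma)^2dt$. The critical orbits of positive level are the circles $S^1\cdot c^m$, and $\ell(c^m)=m$. Set
\[
\Lm_m=\{\gamma\in\Lm\mid \ell(\gamma)<m+\tfrac12\},\qquad m\ge0 .
\]
Then $\Lm_0$ retracts equivariantly onto the constant loops. For any $S^1$-space or pair, the action defines an operator $\Delta:H_j\to H_{j+1}$. Its dual is denoted by $\Delta^*$.

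{\bf Proposition 2.1.} (cf. \cite{Bot}, \cite{Rad1}, \cite{LLo}) {\it There is an integer-valued step function $I$ on the unit circle, locally constant away from the multipliers, such that $I(\bar\omega)=I(\omega)$ and $i(c^m)=\sum_{\omega^m=1}I(\omega)$. Moreover}
\begin{equation}\label{window}
m\hi-(n-1)\le i(c^m)\le i(c^m)+\nu(c^m)\le m\hi+(n-1).
\end{equation}

In particular, the parity of $i(c^m)$ depends only on the parity of $m$. Write $I(e^{2\pi\sqrt{-1}t})$, $t\in[0,1)$, as a combination of indicator functions of points and of intervals $(\theta,1)$. Such an interval contains $m(1-\theta)-1+\{m\theta\}$ of the points $l/m$. Hence
\begin{equation}\label{saw}
i(c^m)=m\hi+\rho(m)+\sigma(m\theta),\qquad \sigma(x)=\sum_{u=1}^s a_u\bigl(\{x_u\}-\tfrac12\bigr).
\end{equation}
Here $\rho$ is $N$-periodic, the $a_u$ are integers, and $\theta=(\theta_1,\ldots,\theta_s)$ has irrational entries.

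Let $Y_m$ be a $\Z_m$-invariant local characteristic manifold at $c^m$. It has dimension $\nu(c^m)$. Put $Y_m^-=Y_m\cap\{\ell<m\}$ and $X_m=(Y_m^-\cup\{c^m\},Y_m^-)$. The next proposition is the usual Gromoll--Meyer description of the critical modules.

{\bf Proposition 2.2.} (cf. \cite{GrM}, Sections 6 and 7 of \cite{Rad2}, Section 3 of \cite{BaL}) {\it Take coefficients in $\Q$, or in $\F_p$ with $p$ odd.

(i) $H_j(\Lm_m,\Lm_{m-1})=0$ unless $i(c^m)\le j\le i(c^m)+\nu(c^m)+1$. The dimensions of these spaces are bounded independently of $m$ and $j$.

(ii) Suppose the characteristic does not divide $m$. Let $K_j(m)$ be the eigenspace of the generator of $\Z_m$ on $H_{j-i(c^m)}(X_m)$ for the eigenvalue $(-1)^{i(c^m)-i(c)}$. Then
\[
H_*(\Lm_m,\Lm_{m-1})\cong H_*(S^1)\otimes K_*(m),\qquad H_*^{S^1}(\Lm_m,\Lm_{m-1})\cong K_*(m).
\]
On the first space $\Delta$ is multiplication by $[S^1]$. On the second, $\eta$ acts trivially.

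(iii) If $g=\gcd(m,N)$, iteration identifies $X_g$ with $X_m$, and the generator of $\Z_m$ acts as the generator of $\Z_g$.}

Part (ii) is usually stated over $\Q$. It follows by transfer from the local model $S^1\times_{\Z_m}(\text{slice})$, so it only needs $m$ to be invertible. Define
\[
k_j(m)=\dim K_j(m;\Q),\qquad M_j=\sum_{m\ge1}k_j(m).
\]
Call $c^m$ {\it visible} if some $k_j(m)$ is non-zero. By (iii), the numbers $k_{i(c^m)+l}(m)$ are $N$-periodic in $m$ for each $l$. Also by (iii), only finitely many finitely generated groups $H_*(X_m;\Z)$ occur, and the actions on them factor through $\Z_N$. Hence for all large primes $p$,
\begin{equation}\label{modp}
\dim K_j(m;\F_p)=k_j(m)\qquad\text{whenever } p\nmid m .
\end{equation}

The space $\Lm$ has homology in arbitrarily high degrees (Section 3). So \eqref{window} forces $\hi>0$, and infinitely many iterates are visible. It follows that the numbers $M_j$ are bounded.

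{\bf Theorem 2.3.} (N. Hingston \cite{Hin}; for Finsler metrics cf. Theorem 4.2 of \cite{Wan2}) {\it Let $y$ be a closed geodesic, not necessarily prime, on a compact Finsler $n$-manifold, and let all orbits $S^1\cdot y^m$ be isolated. Suppose that the local homology of its characteristic manifold is non-zero in degree $\nu(y)$, and that
\[
i(y^m)+\nu(y^m)\le m\bigl(i(y)+\nu(y)\bigr)-(m-1)(n-1)\qquad\text{for all } m\ge1 .
\]
Then there are infinitely many prime closed geodesics.}

\section{The structure of $H^*(\Lm)$ and $H^*_{S^1}(\Lm)$}

Let $b_j=\dim H^j(\Lm;\Q)$. We recall the Sullivan model of $\Lm$ from \cite{VPS}. By \cite{VPB}, $\Delta^*$ is induced by the derivation which sends each generator $z$ of the model of $M$ to $\bar z$ and kills $\bar z$.

If $d$ is odd, $H^*(\Lm;\Q)$ has the basis $\bar x^l$, $x\bar x^l$ with $l\ge0$, where $\deg\bar x=n-1$. We have $\Delta^*(x\bar x^l)=\bar x^{l+1}$.

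If $d$ is even, the model has generators $x,y,\bar x,\bar y$, where $y$ has differential $x^{r+1}$ and $\deg\bar y=n+d-2$. A basis of the reduced cohomology is given by
\[
x^{u-1}\bar x\bar y^l\quad\text{and}\quad x^u\bar y^l+l(r+1)x^{u-1}y\bar x\bar y^{l-1},\qquad 1\le u\le r,\ l\ge0 .
\]
The operator $\Delta^*$ sends the second class to $u+l(r+1)$ times the first.

In both cases
\begin{equation}\label{iso}
\Delta^*:H^{j+1}(\Lm;\Q)\to H^j(\Lm;\Q)\ \text{ is an isomorphism for principal } j\ge1 .
\end{equation}
For $j\ge1$, put $\beta_j=b_j$ if $j$ is principal and $\beta_j=0$ otherwise. This sequence is periodic with {\it least period $D$}. For odd $d$ and for $d=2$ this is clear. For even $d\ge4$, the gaps in its support over a stretch of length $n+d-2$ are $d,\ldots,d,2d-2$, and the last differs from the others.

{\bf Lemma 3.1.} {\it For all large primes $p$ we have $\dim H^j(\Lm;\F_p)=b_j$ for all $j$, and every class of principal degree in $H^*(\Lm;\F_p)$ is the restriction of a class in $H^*_{S^1}(\Lm;\F_p)$.}

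{\bf Proof.} For large $p$ we have $H^*(M;\F_p)=\F_p[x]/(x^{r+1})$ and $p\nmid2(r+1)$. The Hochschild homology of this algebra then has the same graded dimensions as in characteristic zero, namely the $b_j$. It bounds $H^*(\Lm;\F_p)$ from above, by the spectral sequence associated with Jones's isomorphism \cite{Jon}. This gives the first claim and shows that $H^*(\Lm;\Z_{(p)})$ is torsion free.

Let $*$ be a constant loop, and consider the spectral sequence
\[
H^*(\Lm,*;\Z_{(p)})[\eta]\Longrightarrow H^*_{S^1}(\Lm,*;\Z_{(p)}),\qquad d_2=\pm\eta\Delta^* .
\]
By \eqref{iso} and the absence of torsion, $d_2$ is injective on the non-principal rows. Since $d_2^2=0$, it vanishes on the principal rows. So $E_3$ is concentrated in principal total degrees, and the sequence collapses there. Hence all classes of principal degree lift. Reduction mod $p$ completes the proof. \hb

Let $\bar b_j=\dim H^j_{S^1}(\Lm,\Lm_0;\Q)$. The next lemma is well known (cf. \cite{Rad1}, \cite{Rad3}).

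{\bf Lemma 3.2.} {\it There is a class $z\in H^{n+1}_{S^1}(\Lm,\Lm_0;\Q)$ with $\eta^lz\ne0$ for all $l$. For every positive multiple $\mu$ of $D$ we have $\bar b_{n-1+\mu}=\bar b_{n-1}+1$.}

{\bf Proof.} Over $\Q$, the term $E_3$ above lies in the zeroth column by \eqref{iso}. So $H^j_{S^1}(\Lm,*)$ has dimension $\beta_j$ for $j\ge1$ and is killed by $\eta$. Its restriction to the free $\Q[\eta]$-module $H^*(M,*)[\eta]$ is therefore zero. We obtain an exact sequence
\[
0\to \bigl(H^*(M,*)[\eta]\bigr)^{j-1}\to H^j_{S^1}(\Lm,\Lm_0)\to H^j_{S^1}(\Lm,*)\to0 .
\]
Take for $z$ the image of $x^r$. For principal $j\ge1$ the sequence gives $\bar b_j=\beta_j+\#\{1\le u\le r\mid du<j\}$. The last term is $r-1$ for $j=n-1$, and $r$ for $j\ge n+1$. \hb

\section{A Smith inequality for sublevel sets}

In this section and the next, $p$ is an odd prime for which \eqref{modp} and Lemma 3.1 hold, and coefficients are in $\F_p$. Define the {\it transient classes} and their number in principal degrees by
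\[
T_j(m)=\ker\bigl(H_j(\Lm_m)\to H_j(\Lm)\bigr),\qquad v(m)=\sum_{j\ \rm principal}\dim T_j(m).
\]

{\bf Lemma 4.1.} {\it We have $T_j(m)=0$ unless $|j-m\hi|\le n$, and the function $v$ is bounded.}

{\bf Proof.} By \eqref{window} and Proposition 2.2(i), $H_j(\Lm_m)=0$ for $j>m\hi+n$. The space $T_j(m)$ is a quotient of $H_{j+1}(\Lm,\Lm_m)$, which vanishes for $j\le m\hi-n$. Since $\hi>0$, only boundedly many iterates contribute to the latter space, each by a bounded amount. \hb

{\bf Theorem 4.2.} {\it For every $m\ge0$ we have $v(m)\ge v([m/p])$. If equality holds, then

(a) $\Delta=0$ on $H_j(\Lm_m)$ for every non-principal $j$;

(b) $\Delta=0$ on $T_j(m)$ for every principal $j$.}

{\bf Proof.} Put $X=\Lm_m$ and $m'=[m/p]$. The $p$-th iteration map identifies the fixed set $\Lm^{\Z_p}$ with $\Lm$. It identifies $X^{\Z_p}$ with $\{\ell<(m+\frac12)/p\}$, which has the homology of $\Lm_{m'}$. Fix a large principal degree $q$, and let $C$ be the cokernel of $H^q_{S^1}(\Lm)\to H^q_{S^1}(X)$. We bound $\dim C$ from both sides.

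{\it Step 1. The lower bound.} The circle bundle $B\Z_p\to BS^1$ has Euler class $p\eta=0$. Let $\xi$ generate $H^1(B\Z_p)$. By the Leray--Hirsch theorem, every $S^1$-space or pair satisfies
\begin{equation}\label{LH}
H^*_{\Z_p}=H^*_{S^1}\oplus\xi H^*_{S^1}.
\end{equation}
If $\Z_p$ acts trivially on an $S^1$-space $Y$, we divide \eqref{LH} by $\xi$ and use the K\"unneth formula. This gives an isomorphism
\begin{equation}\label{triv}
H^*_{S^1}(Y)\cong H^*(Y)[\eta],
\end{equation}
natural in $Y$.

Approximation by broken geodesics, with the number of vertices divisible by $p$, retracts $X$ onto a finite dimensional manifold, equivariantly for $\Z_p$. Hence $H^j_{\Z_p}(X,X^{\Z_p})=0$ for large $j$. By \eqref{LH} the same is true of $H^j_{S^1}(X,X^{\Z_p})$. So for large $q$ the map
\[
H^q_{S^1}(X)\longrightarrow H^q_{S^1}(X^{\Z_p})\cong\bigoplus_{j\ \rm principal}H^j(\Lm_{m'})
\]
is onto. A class coming from $H^q_{S^1}(\Lm)$ passes through $H^q_{S^1}(\Lm^{\Z_p})$. By the naturality of \eqref{triv}, it lands in the sum of the images of $H^j(\Lm)\to H^j(\Lm_{m'})$. The cokernel of this restriction map is dual to $T_j(m')$. Therefore $\dim C\ge v(m')$.

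{\it Step 2. The upper bound.} The spectral sequence $H^*(X)[\eta]\Rightarrow H^*_{S^1}(X)$ filters $H^q_{S^1}(X)$ with quotients $Z^j/B^j$, for principal $j$. For large $q$,
\[
\Delta^*H^{j+1}(X)\subset B^j\subset Z^j\subset\ker\Delta^*\subset H^j(X).
\]
Let $A^j\subset H^j(X)$ be the image of $H^j(\Lm)$. It is the annihilator of $T_j(m)$. By Lemma 3.1, each element of $A^j$ comes from a class in $H^j_{S^1}(\Lm)$. Multiplying that class by $\eta^{(q-j)/2}$ shows two things: $A^j\subset Z^j$, and the image of $H^q_{S^1}(\Lm)$ covers $(A^j+B^j)/B^j$ in the associated graded space. Thus
\[
v(m')\le\dim C\le\sum_{j\ \rm principal}\dim\frac{Z^j}{A^j+B^j}\le\sum_{j\ \rm principal}\dim\frac{H^j(X)}{A^j}=v(m).
\]

If $v(m)=v(m')$, then $Z^j=H^j(X)$ and $B^j\subset A^j$ for all principal $j$. So $\Delta^*H^j(X)=0$ and $\Delta^*H^{j+1}(X)\subset A^j$. The dual statements are (a) and (b). \hb

\section{Exact Morse relations}

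By Lemma 4.1, $v$ attains its maximum $v_p$ at some $m_0=m_0(p)$. By Theorem 4.2, we have $v(m)=v_p$, and (a) and (b) hold, for all $m$ with $pm_0\le m\le pm_0+p-1$. Put
\[
W_p=\{pm_0+1,\ldots,pm_0+p-1\}.
\]
This is a run of $p-1$ consecutive integers, none of them divisible by $p$.

For $m\in W_p$ consider the exact sequence
\[
H_j(\Lm_{m-1})\stackrel{\iota}{\longrightarrow}H_j(\Lm_m)\stackrel{\pi_j}{\longrightarrow}H_j(\Lm_m,\Lm_{m-1})\stackrel{\partial_j}{\longrightarrow}H_{j-1}(\Lm_{m-1}).
\]
Let $g_j(m)$ be the rank of $H_j(\Lm_m)\to H_j(\Lm)$ minus the rank of $H_j(\Lm_{m-1})\to H_j(\Lm)$.

{\bf Lemma 5.1.} {\it Let $m\in W_p$ and let $j$ be principal. Then $k_{j+1}(m)\le\dim T_j(m-1)$, and}
\begin{gather}
\dim T_j(m)=\dim T_j(m-1)-k_{j+1}(m)+k_{j-1}(m),\label{move}\\
\rk\pi_{j+1}=k_j(m),\qquad \rk\partial_j=k_j(m)-g_j(m).\label{ranks}
\end{gather}

{\bf Proof.} Write $C_l=H_l(\Lm_m,\Lm_{m-1})$ and $k_l=k_l(m)$. By Proposition 2.2(ii) and \eqref{modp}, we have $\ker\Delta=\im\Delta$ on $C_*$, and
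\[
\dim\Delta C_l=k_l,\qquad \dim C_l=k_l+k_{l-1}.
\]
The maps $\pi$ and $\partial$ commute with $\Delta$ up to sign.

The image of $\partial$ consists of transient classes, and $\Delta$ kills these by (a) and (b). Hence $\partial\Delta=0$, that is, $\Delta C_*\subset\im\pi$. By (a) we also have $\im\pi_{j+1}\subset\ker\Delta=\Delta C_j$. So $\im\pi_{j+1}=\Delta C_j$. This gives
\[
\rk\pi_{j+1}=k_j,\qquad \rk\partial_{j+1}=k_{j+1}.
\]
In particular $k_{j+1}\le\dim T_j(m-1)$.

The kernel of $\pi_j$ on $T_j(m)$ is $\iota T_j(m-1)$, which has dimension $\dim T_j(m-1)-k_{j+1}$. By (b), $\pi_jT_j(m)\subset\ker\Delta=\Delta C_{j-1}$. Therefore
\[
\dim T_j(m)\le\dim T_j(m-1)-k_{j+1}+k_{j-1}.
\]
Summed over all principal $j$, both sides give $v_p$. So equality holds for each $j$. This is \eqref{move}, and it shows that $\dim\pi_jT_j(m)=k_{j-1}$.

Finally, $\rk\pi_j=\dim\pi_jT_j(m)+g_j(m)=k_{j-1}+g_j(m)$. Subtracting this from $\dim C_j$ gives $\rk\partial_j$. \hb

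Let $J_p$ be the set of integers $j$ with
\[
pm_0\hi+n+3<j<(pm_0+p-1)\hi-n-3 .
\]
The length of $J_p$ tends to infinity with $p$.

{\bf Theorem 5.2.} {\it Under the assumption (F), for every large prime $p$ and every $j\in J_p$,}
\begin{equation}\label{exact}
M_{j+1}-\beta_{j+1}=M_{j-1}-\beta_{j-1}.
\end{equation}

{\bf Proof.} By \eqref{window}, every iterate with local homology in one of the degrees $j-1,j,j+1$ has its multiplicity in $W_p$. Also $\Lm_0$ has no homology in these degrees.

Let $j$ be principal, so that $\beta_{j\pm1}=0$. By Lemma 4.1, $T_j(pm_0)=T_j(pm_0+p-1)=0$. Summing \eqref{move} over $W_p$ gives $M_{j+1}=M_{j-1}$.

Let $j$ be non-principal. In passing from $m-1$ to $m$, the dimension of $H_j(\Lm_m)$ changes by $\rk\pi_j-\rk\partial_{j+1}$. We have $\sum_mg_{j+1}(m)=b_{j+1}$, so \eqref{ranks} gives
\[
b_j=M_{j-1}-M_{j+1}+b_{j+1}.
\]
Here $b_{j+1}=\beta_{j+1}$, and $b_j=\beta_{j-1}$ by \eqref{iso}. \hb

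\section{Proof of Theorem 1.2}

We keep the assumption (F). The numbers $k_j(m)$, $M_j$ and $\beta_j$ do not depend on $p$, so we may let $p$ tend to infinity.

{\bf Lemma 6.1.} {\it The mean index $\hi$ is rational.}

{\bf Proof.} Let $\bar k$ be the mean of the periodic sequence $m\mapsto\sum_jk_j(m)$. It is a positive rational number. By \eqref{window}, the mean of $M_j$ over $J_p$ tends to $\bar k/\hi$. By \eqref{exact}, on $J_p$ the integer $M_j-\beta_j$ depends only on the parity of $j$. Its two values are bounded independently of $p$, so they are constant along a sequence of primes. Since $\beta$ is periodic, the limit $\bar k/\hi$ is rational. \hb

The next lemma shows that the irrational multipliers cause no fluctuation in the indices of visible iterates.

{\bf Lemma 6.2.} {\it The number $\mu=N\hi$ is a positive multiple of $D$, and}
\begin{equation}\label{per}
k_{j+\mu}(m+N)=k_j(m)\qquad\text{\it for all } j\in\Z,\ m\ge1 .
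\end{equation}

{\bf Proof.} We first show that $\sigma(a\theta)=0$ in \eqref{saw} whenever $c^a$ is visible. We may assume $s\ge1$.

Choose a multiple $L$ of $N$ such that $L\hi\in D\Z$ and the closure $G$ of $\Z L\theta$ in $(\R/\Z)^s$ is connected. Thus $G$ is a torus. Let $A=a\theta+G$. Each coordinate $x_u$ is a non-trivial character of $G$, so $\sigma$ has mean zero on $A$. For $l\in\Z$ the set
\[
Z_l=\bigcup_u\{x\in A\mid x_u+l\theta_u=0\}
\]
is a finite union of translates of subtori of codimension one. We call these translates {\it walls}. The function $x\mapsto\sigma(x+l\theta)$ is continuous on $A\setminus Z_l$. On the dense set of points $m\theta$ with $m\equiv a\pmod L$ and $m$ large, it takes values in a discrete set, by \eqref{saw} and Lemma 6.1. So it is locally constant on $A\setminus Z_l$.

{\it Claim 1. No wall of $Z_0$ is a wall of $Z_l$ with $l\ne0$.}

Otherwise some wall lies in $\{x_u=0\}\cap\{x_w=-l\theta_w\}$. The characters $x_u$ and $x_w$ of $G$ are then proportional, say $e_1x_u=e_2x_w$ with non-zero integers $e_1,e_2$. Evaluating at $L\theta$ shows that $e_1\theta_u-e_2\theta_w$ is rational. So the function $e_1x_u-e_2x_w$ has a constant rational value on $A$. But on the wall it equals the irrational number $e_2l\theta_w$. This proves Claim 1.

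{\it Claim 2. The function $\sigma$ is constant on $A\setminus Z_0$.}

Suppose not. Fix an integer $l_0$ with $l_0\hi>2n$, and consider all walls of the $Z_l$ with $|l|\le l_0$. The points of $A$ lying on at most one of these walls form a connected set. Hence $\sigma$ jumps across $Z_0$ at one such point. By Claim 1, a small ball $U$ around that point misses $Z_l$ for $0<|l|\le l_0$. The ball contains non-empty open sets $U'$ and $U''$ on which $\sigma$ takes different constant values.

Translation by $L\theta$ is minimal on $A$. So for large $p$ the middle third of $W_p$ contains integers $m',m''\equiv a\pmod L$ with $m'\theta\in U'$ and $m''\theta\in U''$. Put $e=(m''-m')\hi$. This is a multiple of the even number $D$.

For $0<|l|\le l_0$, formula \eqref{saw} gives $i(c^{m''+l})=i(c^{m'+l})+e$. Hence
\[
k_{j+e}(m''+l)=k_j(m'+l)\qquad\text{for all } j .
\]
Now let $|j-m'\hi|\le n-1$. Theorem 5.2 gives $M_{j+e}=M_j$. Only the iterates $m'+l$ and $m''+l$ with $|l|\le l_0$ contribute to these two numbers. Cancelling the terms with $l\neq 0$ leaves
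\[
k_{j+e}(m'')=k_j(m').
\]
For all other $j$ both sides vanish by \eqref{window}. The iterates $c^{m'}$ and $c^{m''}$ are visible, and they have the same numbers $k_{i(c^m)+l}(m)$. It follows that $i(c^{m''})=i(c^{m'})+e$. This means $\sigma(m''\theta)=\sigma(m'\theta)$, a contradiction. Claim 2 is proved.

The constant in Claim 2 is the mean of $\sigma$, which is zero. Since $a\theta\notin Z_0$, we get $\sigma(a\theta)=0$.

Thus $i(c^{m+N})-i(c^m)=\mu$ for every visible $c^m$. This proves \eqref{per}. It also shows that $\mu$ is an even integer, because $N$ is even. From \eqref{per},
\begin{equation}\label{shift}
M_{j+\mu}=M_j+\sum_{m=1}^Nk_{j+\mu}(m).
\end{equation}
The last sum vanishes for $j\ge n$, by \eqref{window}. Together with \eqref{exact}, this gives $\beta_{j+\mu}=\beta_j$ on arbitrarily long intervals. The least period of $\beta$ is $D$, so $D$ divides $\mu$. \hb

Let $S^+$ be the set of $m\ge1$ such that $k_j(m)\ne0$ for some principal $j$. Define $S^-$ in the same way with non-principal $j$. By Lemma 6.2 both sets are $N$-periodic.

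{\bf Lemma 6.3.} {\it The set $S^-$ is not empty.}

{\bf Proof.} Otherwise all the spaces $H^{S^1}_*(\Lm_m,\Lm_{m-1};\Q)$ lie in degrees of one parity. Then all connecting homomorphisms vanish, and $M_j=\bar b_j$ for every $j$. By Lemma 3.2 and \eqref{shift} with $j=n-1$, there is $m\le N$ with $k_{n-1+\mu}(m)\ne0$. Then \eqref{window} gives
\[
n-1+\mu\le i(c^m)+\nu(c^m)\le m\hi+n-1\le\mu+n-1 .
\]
So $m=N$. The geodesic $y=c^N$ satisfies $i(y)+\nu(y)=\mu+n-1$, and its characteristic manifold has local homology in degree $\nu(y)$. By \eqref{window} again, for all $l\ge1$,
\[
i(y^l)+\nu(y^l)\le l\mu+n-1=l\bigl(i(y)+\nu(y)\bigr)-(l-1)(n-1).
\]
Theorem 2.3 now contradicts (F). \hb

{\bf Lemma 6.4.} {\it Each of $S^+$ and $S^-$ has at least $\mu/2$ elements in $\{1,\ldots,N\}$.}

{\bf Proof.} We must show that both sets have density at least $\hi/2$.

{\it The set $S^-$.} By Lemma 6.3, $S^-$ meets $W_p$ for large $p$. So $v_p>0$ by the inequality in Lemma 5.1. For $pm_0\le m\le pm_0+p-1$, let $a(m)$ be the least principal $j$ with $T_j(m)\ne0$.

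Let $m\in W_p$ and $j=a(m-1)$. If $k_{j+1}(m)=0$, then $T_j(m)\ne0$ by \eqref{move}. If $k_{j+1}(m)\ne0$, then $m\in S^-$, and Lemma 5.1 in degree $j+2$ gives $\dim T_{j+2}(m)\ge k_{j+1}(m)>0$. So $a(m)\le a(m-1)$ for $m\notin S^-$, and $a(m)\le a(m-1)+2$ in every case. By Lemma 4.1, $|a(m)-m\hi|\le n$. Therefore
\[
2\,\#(S^-\cap W_p)\ge(p-1)\hi-2n .
\]
Letting $p\to\infty$ gives the claim.

{\it The set $S^+$.} We use the Fadell--Rabinowitz argument, as in \cite{Rad3}, with coefficients in $\Q$. Take $z$ from Lemma 3.2. Let $h(m)$ be the least $l$ such that $\eta^lz$ vanishes on $(\Lm_m,\Lm_0)$.

If $l=h(m-1)$, then the restriction of $\eta^lz$ to $(\Lm_m,\Lm_0)$ comes from $H^{n+1+2l}_{S^1}(\Lm_m,\Lm_{m-1})$. This space is killed by $\eta$, and it is zero unless $m\in S^+$. Hence $h(m)\le\#(S^+\cap[1,m])$.

On the other hand, $H^j_{S^1}(\Lm,\Lm_m)=0$ for $j\le m\hi-n$. So the non-zero class $\eta^lz$ remains non-zero on $(\Lm_m,\Lm_0)$ as long as $n+1+2l\le m\hi-n$. Thus $2h(m)\ge m\hi-2n-1$, and the claim follows. \hb

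We can now give the

{\bf Proof of Theorem 1.2.} After scaling the metric, (F) holds. The divisibility assertion is part of Lemma 6.2. We claim that the non-zero spaces $K_j(m;\Q)$ with $\nu(c^m)\le1$ all lie in degrees of one parity. Since $\nu(c)\le\nu(c^m)$, there are three cases. In each we apply Proposition 2.2(ii).

{\it Case 1. $\nu(c)=\nu(c^m)=0$.} Here $j=i(c^m)$, and $K_j(m)\ne0$ requires $j\equiv i(c)\pmod2$.

{\it Case 2. $\nu(c)=0$ and $\nu(c^m)=1$.} The generator of $\Z_m$ acts on the null line of $c^m$ by $-1$. The homology of $X_m$ lies in degree $l=0$ or $l=1$, and the generator acts on it by $(-1)^l$. So $K_j(m)\ne0$ requires $j=i(c^m)+l\equiv i(c)\pmod2$.

{\it Case 3. $\nu(c)=\nu(c^m)=1$.} Then $X_m$ is the $m$-th iterate of $X_1$, and $\Z_m$ acts trivially on it. The homology of $X_1$ lies in a single degree $l$. So $K_j(m)\ne0$ requires $j=i(c^m)+l\equiv i(c)+l\pmod2$.

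Case 3 cannot occur together with Case 1 or Case 2, so the claim holds. Consequently one of the sets $S^+$ and $S^-$ contains only integers $m$ with $\nu(c^m)\ge2$. Lemma 6.4 gives \eqref{main}. \hb

{\bf Proof of Corollary 1.3.} Suppose that $c$ is the only prime closed geodesic. The left side of \eqref{main} is zero under (i), and less than $D/2$ under (ii).

Now let $D\ge6$. Under (iii) we have $N=2$. Under (iv), with common order $k$, we have $N=\operatorname{lcm}(2,k)$, and only iterates of multiplicity divisible by $k$ are degenerate. In both cases the left side of \eqref{main} is at most $2<D/2$.

Under (v), suppose that (iii) fails. Then a conjugate pair of multipliers of some order $k\ge3$ accounts for all of $\nu(c^N)\le2$, and so (iv) holds.

Each case contradicts Theorem 1.2. \hb

{\bf Remark 6.5.} The proof of Lemma 6.3 would exclude (F) altogether if one knew that
\[
\dim H^{S^1}_{n-1+\mu}(\Lm,\Lm_N;\Q)\le\dim H^{S^1}_{n-1}(\Lm,\Lm_0;\Q).
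\]
Lemma 6.2 matches the critical modules of these two pairs, but it gives no information on their connecting homomorphisms. When critical modules of both parities occur, we have not been able to compare those homomorphisms. This is why the case allowed by \eqref{main} remains open here.

\end{document}
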